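\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}[theorem]{Step}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximally symmetric Heegaard surfaces are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ of orientation-preserving diffeomorphisms of a closed geometric 3-manifold preserve both sides of a Heegaard surface of genus $g>1$. We prove that if $|G|>4(g-1)$, then the surface is equivariantly isotopic to a minimal surface in every invariant geometric structure. The bound is sharp, and the case $|G|=12(g-1)$ answers a question of Wang and Zimmermann. Apart from explicit exceptions, the same holds for every closed orientable 3-manifold and every invariant Riemannian metric. We deduce this from an equivariant version of the Pitts--Rubinstein conjecture on strongly irreducible Heegaard splittings.
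\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We work in the smooth category. All 3-manifolds are oriented, $M$ is a closed connected 3-manifold, and $G$ is a finite group which acts faithfully on $M$ and preserves its orientation. Minimal surfaces are embedded.

\begin{definition}\label{def:heegaard}
A surface $\Sigma\subset M$ of positive genus is a {\it $G$-Heegaard surface} if it splits $M$ into two $G$-invariant handlebodies $H_1$ and $H_2$. A {\it $G$-isotopy} is an isotopy of the ambient manifold which commutes with $G$. The {\it $G$-index} of an invariant minimal surface is its Morse index with respect to invariant variations.
\end{definition}

If $\Sigma$ has genus $g>1$, then $|G|\leq 12(g-1)$ by \cite{Zi}. The surfaces attaining this bound were classified for $\mathbb{S}^3$ in \cite{WWZZ} and for $\mathbb{T}^3$ in \cite{BRWW,WZi}. In $\mathbb{T}^3$ they all turn out to be realized by classical triply periodic minimal surfaces. This led Wang and Zimmermann \cite{WZi} to ask whether a $G$-Heegaard surface with $|G|=12(g-1)$ in a geometric 3-manifold can always be made minimal, equivariantly, in some geometric structure. For $\mathbb{S}^3$, the constructions in \cite{La1,KPS,BWW} settle all cases but three. They treat one group at a time and depend on reflection principles, which are not available in general. Our first result answers the question in all eight geometries, and for much smaller groups.

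\begin{theorem}\label{thm:geometric}
Let $\Sigma$ be a $G$-Heegaard surface of genus $g>1$ in a geometric 3-manifold $M$, with $|G|>4(g-1)$. Then $M$ has a $G$-invariant geometric structure, and in every such structure $\Sigma$ is $G$-isotopic to a minimal surface.
\end{theorem}

The existence of the invariant structure is the geometrization of finite group actions \cite{MS,BLP,DL}. The second assertion fails for $|G|=4(g-1)$, already in a flat 3-torus (Section \ref{sec:example}).

Let $OE^u_g$ be the largest order of a group $G$ for which $\mathbb{S}^3$ has a $G$-Heegaard surface of genus $g>1$. It is computed in \cite{WWZZ}. With finitely many exceptions it equals $4(\sqrt g+1)^2$ if $g$ is a square and $4(g+1)$ otherwise. For a minimal surface $\Gamma$ in the round $\mathbb{S}^3$, let $\mathrm{Isom}^+(\Gamma)$ be the subgroup of $SO(4)$ preserving $\Gamma$ and its orientation.

\begin{corollary}\label{cor:sphere}
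For each $g>1$, the largest order of $\mathrm{Isom}^+(\Gamma)$ among minimal surfaces $\Gamma\subset\mathbb{S}^3$ of genus $g$ is $OE^u_g$. Every action of this order with a $G$-Heegaard surface of genus $g$ is conjugate to the action of $\mathrm{Isom}^+(\Gamma)$ on $(\mathbb{S}^3,\Gamma)$ for some minimal $\Gamma$.
\end{corollary}

This answers the orientation-preserving half of a question of Bai, Wang and Wang \cite{BWW}. For example, it gives minimal surfaces of genus $97$, $241$ and $1681$ with groups of order $1152$, $2880$ and $7200$.

The geometry of $M$ plays almost no role in Theorem \ref{thm:geometric}.

\begin{definition}\label{def:elementary}
The action is {\it elementary} if $M=\mathbb{S}^3$ and $G$ leaves an embedded 2-sphere invariant, or $M=\mathbb{RP}^3$ and $G$ leaves an embedded projective plane invariant.
\end{definition}

\begin{theorem}\label{thm:anymetric}
Let $\Sigma$ be a $G$-Heegaard surface of genus $g>1$ with $|G|>4(g-1)$. Suppose that the action is not elementary and that $M$ is not the connected sum of $g$ copies of $\mathbb{S}^2\times\mathbb{S}^1$. Then for every $G$-invariant Riemannian metric on $M$, the surface $\Sigma$ is $G$-isotopic to a minimal surface of $G$-index at most one.
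\end{theorem}

Behind this lies a theorem in which the order of $G$ does not appear.

\begin{definition}\label{def:si}
A {\it meridian} of $H_i$ is an essential simple closed curve in $\Sigma$ which bounds a disk in $H_i$. We call $\Sigma$ {\it $G$-strongly irreducible} if no invariant closed 1-submanifold of $\Sigma$ contains both a meridian of $H_1$ and a meridian of $H_2$ (possibly the same curve).
\end{definition}

In other words, $\Sigma/G$ is a strongly irreducible Heegaard surface of the orbifold $M/G$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a $G$-strongly irreducible $G$-Heegaard surface of a non-elementary action. Then for every $G$-invariant Riemannian metric on $M$ one of the following holds.

(1) $\Sigma$ is $G$-isotopic to a minimal surface of $G$-index at most one.

(2) There is a connected invariant minimal surface $\Gamma$ such that $\Gamma/G$ is one-sided in $M/G$, the complement of a tubular neighborhood $U$ of $\Gamma$ consists of one or two handlebodies, and $\Sigma$ is $G$-isotopic to a Heegaard surface of $U$ obtained from $\partial U$ by attaching tubes.
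\end{theorem}

For trivial $G$, such a dichotomy was conjectured by Pitts and Rubinstein and proved by Ketover, Liokumovich and Song \cite{KLS}. They also show that in case (2) the double cover of $\Gamma$ is stable and there is a single vertical tube; we do not prove these two refinements. Their theorem does not apply to the surfaces of Theorem \ref{thm:geometric}, which are often stabilized once the group is forgotten.

Equivariant min-max theory was proposed by Pitts and Rubinstein \cite{PR} and established by Ketover \cite{Ke1}; see also \cite{Fr,FS,WWZ}. We use it in the form of Theorem \ref{thm:minmax}. It gives an invariant minimal surface which arises from $\Sigma$ by surgery, and the problem is to prevent the surgery. As in \cite{KLS}, we cut away as much as possible of $M$ along stable minimal surfaces and apply min-max theory to the remaining core. The danger is that this only returns the boundary of the core, with multiplicity. In \cite{KLS} this is excluded by a long interpolation argument, which constructs isotopies with controlled area near a strictly stable surface. We change the metric instead. This is compatible with any group action and needs no generic metrics, and for trivial $G$ it gives a shorter route to the dichotomy. There are three steps.

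\begin{step}\label{ste:list}
List the surfaces which arise from $\Sigma$ by equivariant surgery.
\end{step}

\begin{step}\label{ste:metric}
Replace a stable minimal boundary by a neck of arbitrarily small area, without creating any other minimal surface of bounded area.
\end{step}

\begin{step}\label{ste:find}
Find a smallest core, and show that min-max theory in this core gives a surface which is not a neck.
\end{step}

Step \ref{ste:metric} is a variant of Song's cylindrical ends \cite{So}, which Wang and Zhou \cite{WZh} brought to the min-max theory of minimal spheres. We carry out Steps \ref{ste:list} and \ref{ste:metric} in Sections \ref{sec:list} and \ref{sec:metric}, and Step \ref{ste:find} in Sections \ref{sec:core} and \ref{sec:find}. Section \ref{sec:example} contains the example with $|G|=4(g-1)$.

\section{List the reductions of $\Sigma$}\label{sec:list}
A subset is {\it equivariant} if any two of its translates are disjoint or equal. We use three standard facts about finite group actions on compact 3-manifolds.
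\begin{itemize}
\item[(E1)] If there is an essential sphere, or a compressing disk for the boundary, then there is an equivariant one. An equivariant curve in the boundary which misses the fixed points and bounds a disk bounds an equivariant disk \cite{MSY,MY2}.
\item[(E2)] An action on a 3-ball is conjugate to a linear one \cite{BLP,DL}.
\item[(E3)] An action on $F\times[0,1]$, where $F$ is closed and $\chi(F)\leq0$, is conjugate to a product action \cite{MS}.
\end{itemize}

A {\it compression body} $W$ is obtained from $\partial_+W\times[0,1]$, where $\partial_+W$ is closed, connected and of positive genus, by attaching 2-handles to one side and filling all resulting spheres with balls. We put $\partial_-W=\partial W\setminus\partial_+W$. Handlebodies and products are included. If $G$ acts on $(W,\partial_+W)$, then by (E1) an invariant system of meridian disks cuts $W$ into balls and a collar of $\partial_-W$. By (E2) and (E3) there is an invariant graph $K$, dual to these disks, such that $W\setminus(\partial_-W\cup K)$ is equivariantly a half-open collar of $\partial_+W$.

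\begin{definition}\label{def:reduction}
A {\it $G$-surface} is a closed invariant surface with an invariant transverse orientation. Such a surface is transverse to the singular set. A {\it $G$-surgery} on it is a surgery along all translates of an equivariant disk, essential or not, whose stabilizer preserves its two sides. A {\it reduction} of $\Sigma$ in an invariant submanifold $X$ is a non-empty $G$-surface without sphere components which is obtained from $\Sigma$, inside $X$, by finitely many $G$-isotopies, $G$-surgeries and deletions of orbits of components.
\end{definition}

\begin{definition}\label{def:core}
A {\it core} is a compact invariant submanifold $X\subset M$ which is split by a surface $G$-isotopic to $\Sigma$ into two compression bodies $W_1$ and $W_2$, neither of them a product. A {\it punctured core} is obtained from a core $X$ by removing the interiors of an invariant finite family, possibly empty, of disjoint balls in $\Int X$.
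\end{definition}

Thus $M$ is a core. The complement of a punctured core is a disjoint union of handlebodies, some of which may be balls. Adding to a core an orbit of components of its complement gives a core. Up to Lemma \ref{lem:ball} we assume that $\Sigma$ is $G$-strongly irreducible.

The first lemma is an equivariant form of a theorem of Casson and Gordon \cite{CG}; see \cite{Ta} for related results. We prove it by the sweepout method of \cite{RS}.

\begin{lemma}\label{lem:CG}
A core $X$ is irreducible and has incompressible boundary.
\end{lemma}

\begin{proof}
Otherwise there is an equivariant essential sphere or compressing disk $P$, by (E1). Passing to a parallel copy, we may assume that $GP$ has an invariant transverse orientation. The complement of the two spines $\partial_-W_i\cup K_i$ is equivariantly a product, with levels $\Sigma_t$, $0<t<1$. Put $GP$ in general position with respect to the spines and the levels. In the quotient we may assume that the cone points of $GP/G$ are local extrema of $t$, and that the remaining critical points are non-degenerate, with one critical point in each critical level. Give a regular value $t$ the label $i$ if $GP\cap\Sigma_t$ contains a meridian of the side of $\Sigma_t$ containing $K_i$. By Definition \ref{def:si}, no value has both labels.

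Every regular value has a label. Indeed, if all curves of $P\cap\Sigma_t$ were inessential in $\Sigma_t$, then surgery on $P$ would give an essential sphere, or a compressing disk for $\partial X$, in one of the compression bodies. So some curve is essential in $\Sigma_t$, and we choose it innermost in $P$ among such curves. After the inessential curves are removed by surgery from the disk which it bounds in $P$, we see that it is a meridian.

Small values have label $1$. This is clear if $P$ meets $K_1$. If it does not, then for small $t$ the curves $GP\cap\Sigma_t$ are disjoint from the invariant system of meridians dual to $K_1$, which is non-empty, so the label cannot be $2$. Likewise, values near $1$ have label $2$.

Passing an extremum creates or removes only inessential curves. Passing a saddle, the curves just below and just above the critical level can be made disjoint in $\Sigma/G$ by an isotopy which avoids the cone points. Their preimage in $\Sigma$ is then an invariant 1-submanifold. So the label never changes, a contradiction.
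\end{proof}

\begin{lemma}\label{lem:product}
If a core is a product $F\times[0,1]$, then $G$ exchanges its ends. Consequently, if an invariant tubular neighborhood $U$ of a minimal surface $\Gamma$ is a core, then case (2) of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
If $G$ preserved the ends, then adding the handlebody at one end would give a core which is a handlebody, contrary to Lemma \ref{lem:CG}. Hence $G$ is transitive on the components of $\partial U$. This means that $\Gamma/G$ is one-sided. It also implies that $\partial U$ lies on one side of the splitting surface, which is therefore obtained from $\partial U$ by attaching tubes.
\end{proof}

\begin{proposition}\label{pro:reduction}
Let $\Sigma$ split a core $X$, and let $F$ be a reduction of $\Sigma$ in $X$. Then either $F$ is $G$-isotopic to $\Sigma$ in $X$, or $F$ cuts $X$ into a core $X'$ with $\partial X'\setminus\partial X=F$ and compression bodies $C$ with $\partial_+C\subset F$ and $\partial_-C\subset\partial X$.
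\end{proposition}

\begin{proof}
We may delete spheres as soon as they appear. It suffices to show that each operation preserves the conclusion, as long as the surface is non-empty. This is clear for an isotopy. If an orbit of components is deleted, we add the corresponding pieces $C$ to $X'$. This gives a core, because attaching $C$ along $\partial_+C$ to the negative boundary of a compression body gives a compression body.

Consider a $G$-surgery along a disk $D$. Suppose first that $\partial D$ bounds a disk $D'\subset F$. Since $G$ is finite, no translate of $D'$ is properly contained in another, so $D'$ is equivariant. By Lemma \ref{lem:CG}, all pieces into which $F$ cuts $X$ are irreducible. Hence $D\cup D'$ bounds a ball which meets $F$ only in $D'$. This ball is equivariant, so by (E2) the surgery has the same effect as a $G$-isotopy.

Suppose that $\partial D$ is essential in $F$. If $F$ is $G$-isotopic to $\Sigma$, then $D$ lies in one of the two compression bodies bounded by $F$; let $X'$ denote the other one, slightly enlarged. If not, then $D$ lies in a piece $C$ by Lemma \ref{lem:CG}. In both cases a neighborhood of $GD$ cuts the compression bodies containing it into compression bodies and balls. Adding this neighborhood and these balls to $X'$ gives the required core.
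\end{proof}

Let $\Gamma$ be the orbit of a closed connected equivariant surface with $\chi\leq0$, and let $U$ be an invariant tubular neighborhood of $\Gamma$. We put $\Gamma^\circ=\Gamma$ if $\Gamma$ is a $G$-surface, and $\Gamma^\circ=\partial U$ otherwise.

\begin{corollary}\label{cor:three}
If $\Gamma\subset\Int X$ and $\Gamma^\circ$ is a reduction of $\Sigma$ in $X$, then $\Gamma$ is $G$-isotopic to $\Sigma$, or $U$ is a core, or there is a core $X'\subset X$ with $\partial X'\setminus\partial X=\Gamma$.
\end{corollary}

\begin{proof}
If $\Gamma^\circ=\Gamma$, this is Proposition \ref{pro:reduction}. Otherwise each component of $U$ is one of the pieces into which $\Gamma^\circ$ cuts $X$. It is disjoint from $\partial X$ and is not a handlebody. By Proposition \ref{pro:reduction}, the only such piece is the core $X'$.
\end{proof}

\begin{lemma}\label{lem:ball}
Suppose that the action is not elementary. Then $M$ contains no equivariant projective plane, and every equivariant sphere $P$ in the interior of a core $X$ bounds an equivariant ball in $X$.
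\end{lemma}

\begin{proof}
By Lemma \ref{lem:CG}, $M$ and $X$ are irreducible. If $M$ contains a projective plane, then $M=\mathbb{RP}^3$. Any two projective planes in $\mathbb{RP}^3$ meet, so an equivariant one would be invariant.

Let $P$ bound the ball $B\subset X$. Two translates of $B$ with disjoint boundaries cannot be nested. So they are disjoint unless $X=\mathbb{S}^3$. If $X=\mathbb{S}^3$, then $G$ acts on the tree dual to $GP$. No edge is invariant, so $G$ fixes a vertex. The complement of the corresponding region is an invariant union of disjoint balls bounded by the translates of $P$.
\end{proof}

Finally we explain the role of the bound $4(g-1)$.

\begin{lemma}\label{lem:four}
Let $\Sigma$ be any $G$-Heegaard surface of genus $g>1$ with $|G|>4(g-1)$.

(1) $\Sigma/G$ is a sphere with four cone points. Each $H_i/G$ is a ball with two trivial singular arcs, or a regular neighborhood of a singular edge joining two distinct vertices.

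(2) $M$ is the only core.

(3) $\Sigma$ is $G$-strongly irreducible, unless $M=\#_g(\mathbb{S}^2\times\mathbb{S}^1)$.
\end{lemma}

\begin{proof}
We have $-1/2<\chi(\Sigma/G)<0$, so $\Sigma/G$ is a sphere with three or four cone points. A sphere with at most three cone points contains no essential simple closed curve. Hence by (E1) a handlebody whose boundary has such a quotient is a ball. In particular $\Sigma/G$ has four cone points.

An orbit of meridians which misses the fixed points projects to a curve separating the cone points into two pairs, and disjoint curves of this kind are parallel. After $H_i$ is cut along an orbit of meridian disks, the boundary of each piece has as quotient a sphere with at most three cone points. So all pieces are balls. This proves (2), and together with (E2) it proves (1).

Suppose that an invariant 1-submanifold contains meridians of both sides. Passing to the boundary of its neighborhood, we may assume that it misses the fixed points. The two meridians have parallel images in $\Sigma/G$. So one orbit of curves bounds a complete system of disks on both sides, and $M=\#_g(\mathbb{S}^2\times\mathbb{S}^1)$.
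\end{proof}

\section{Change the metric}\label{sec:metric}
From now on $h$ is an invariant metric on $M$, and $|S|$ denotes the area of a surface $S$. A boundary component of a 3-manifold is {\it strictly mean convex} if its mean curvature vector is nowhere zero and points inwards.

For a metric $\phi^2dt^2+h_t$ on the product of a closed surface $E$ with an interval, let $k$ be the function defined by $\partial_t\,dA_{h_t}=k\,dA_{h_t}$. It is $\phi$ times the mean curvature of the leaves $E\times\{t\}$. By the maximum principle,
\begin{equation}\label{eq:mp}
\begin{gathered}
\text{on a closed minimal surface, $t$ has no maximum where $k>0$}\\
\text{and no minimum where $k<0$.}
\end{gathered}
\end{equation}
Multiplying the metric by $e^{2u}$ replaces $k$ by $k+2\partial_tu$.

\begin{definition}\label{def:contracting}
Let $N\subset M$ be a compact connected invariant submanifold. An invariant union $E$ of components of $\partial N$ is {\it contracting} if it has an invariant collar $E\times[0,\delta]\subset N$ on which $h=\phi^2dt^2+h_t$, with $k=0$ for $t=0$ and $k>0$ for $0<t\leq\delta$. For $0<\eps\leq\delta$ we then put $N_\eps=N\setminus(E\times[0,\eps))$.
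\end{definition}

\begin{proposition}\label{pro:metric}
Suppose that $E=\partial N$ is contracting. Let $Y$ be a compact 3-manifold with a $G$-action which has $E$ as a union of boundary components, and let $A>0$. For every sufficiently small $\eps>0$ there are $L>0$ and a continuous family of invariant smooth metrics $h^s$, $0<s\leq1$, on
\[\widehat N=N\cup(E\times[-L-1,0])\cup Y\]
with the following properties. We call $E\times\{-L\}$ the neck.

(1) $h^s=h$ on $N_\eps$, $h^s\leq h^1$ everywhere, and $\partial\widehat N$ is strictly mean convex.

(2) For $h^1$, the area form of $E\times\{t\}$ increases with $t\in[-L,\delta]$, and the neck has area less than $\eps$. Along the neck, $h^s=sh^1$.

(3) Every compact connected $h^s$-minimal surface of area at most $A$, closed or with free boundary, is a component of the neck or lies in $\Int N_\eps$.
\end{proposition}

\begin{proof}
Extend $\phi$ and $h_t$ smoothly and invariantly to $t\leq0$, so that they are independent of $t$ for $t\leq-1$. This gives a metric $\bar h$ of bounded geometry on $N\cup(E\times(-\infty,0])$. Let $k$ be its function as above. Choose a smooth $\zeta:\mathbb{R}\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and put
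\[k_\eps=\zeta(t/\eps)\,k+\eps\,(1-\zeta(t/\eps)),\qquad u_\eps=\frac12\int_\delta^t(k_\eps-k)\,dt .\]
Then $u_\eps=0$ for $t\geq\eps$, and we extend it by zero over $N_\eps$. The metric $e^{2u_\eps}\bar h$ has the function $k_\eps$, which is positive. On $N\cup(E\times[-1/\eps,0])$ the functions $u_\eps$ are bounded in $C^1$, uniformly in $\eps$. Since $k$ vanishes at $t=0$, they converge in $C^1_{\mathrm{loc}}$, as $\eps\to0$, to a function $u_0$ which vanishes on $N$ together with its differential. For $t<0$ the function $u_0$ is smooth and $k+2\partial_tu_0=0$.

For fixed $\eps$, the area of $E\times\{t\}$ in the metric $e^{2u_\eps}\bar h$ tends to zero as $t\to-\infty$. Choose $L>1+1/\eps$ such that it is less than $\eps$ at $t=1-L$. Let $h^1=e^{2u_\eps}\bar h$ on $N\cup(E\times[1-L,0])$.

Extend the coordinate $t$ over a collar of $E$ in $Y$. Choose an invariant metric on $Y$ for which $\partial Y\setminus E$ is strictly mean convex, and which on this collar has the form $dt^2+h_t$ with $k<0$. Let $h^1$ on $Y$ be a large constant multiple of it. By the monotonicity formula, in the interior and at a free boundary, we can take the constant so large that every minimal surface which meets $Y$ outside the collar has area greater than $A$. On $E\times[-L-1,-L+1]$, join the two metrics by an invariant metric $\phi^2dt^2+h_t$ whose function $k$ has the sign of $t+L$. This is possible because $\phi$, the conformal class of $h_t$ and the area form of $h_t$ can be prescribed independently.

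Let $\beta(t)$ be a smooth function supported in $(-L-1,-L+1)$, with $\beta(-L)=1$ and monotone on each side of $-L$. Put $h^s=s^{\beta}h^1$. For every $s$, the function $k$ of $h^s$ has the sign of $t+L$ wherever $t$ is defined. Properties (1) and (2) hold by construction.

Let $\Gamma$ be a surface as in (3). It does not meet $Y$ outside the collar, so it is closed. If it does not meet $N_\delta$, then by \eqref{eq:mp} it is a component of the neck. So if (3) fails, there are $\eps_j\to0$ and connected surfaces $\Gamma_j$ of area at most $A$, minimal for the corresponding metrics, which meet both $N_\delta$ and $\{t\leq\eps_j\}$.

In $N\cup(E\times[-1/\eps_j,0])$, the $\bar h$-area and the $\bar h$-mean curvature of $\Gamma_j$ are uniformly bounded. Since $\Gamma_j$ is connected, the monotonicity formula shows that all $\Gamma_j$ with large $j$ lie in a fixed compact set. By Allard's compactness theorem a subsequence converges to an integral varifold $V$. By monotonicity again, the supports converge in the Hausdorff sense. Hence the support of $V$ is connected, it meets $N_\delta$, and the minimum $t_0$ of $t$ on it satisfies $t_0\leq0$. As the metrics converge in $C^1$, the varifold $V$ is stationary for $e^{2u_0}\bar h$.

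If $t_0<0$, then this metric is smooth near $E\times\{t_0\}$, and this leaf is minimal. If $t_0=0$, then $V$ is supported in $N$, where $u_0$ and $du_0$ vanish. In that case $V$ is stationary for the smooth metric $\bar h$, in which $E\times\{0\}$ is minimal. In both cases $V$ touches a closed minimal surface from one side. By White's strong maximum principle \cite[Theorem 4]{Wh}, a stationary integral varifold which does so is the sum of a varifold whose support is the touched component and a varifold whose support is disjoint from it. Since the support of $V$ is connected and meets $N_\delta$, this is a contradiction.
\end{proof}

\section{Find a smallest core}\label{sec:core}
In this section $\Sigma$ is $G$-strongly irreducible, the action is not elementary, and we assume:
\begin{equation}\label{eq:star}
\text{no invariant tubular neighborhood of a minimal surface is a core.}
\end{equation}
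Let $\mathcal{N}$ be the set of punctured cores whose boundary is a stable minimal surface. It contains $M$. We call $N\in\mathcal{N}$ {\it smallest} if it properly contains no other element of $\mathcal{N}$.

\begin{lemma}\label{lem:smallest}
$\mathcal{N}$ has a smallest element.
\end{lemma}

\begin{proof}
Choose $N^1\supset N^2\supset\cdots$ in $\mathcal{N}$ such that $\vol N^{j+1}$ is within $1/j$ of the infimum of the volumes of the elements contained in $N^j$. It suffices to show that $N^\infty=\bigcap N^j$ belongs to $\mathcal{N}$, since it is then smallest.

\begin{claim}\label{cla:thin}
Let $r>0$ be small. There is $v>0$ with the following property. If $Z\subset M$ is a compact connected domain with stable minimal boundary and $\vol Z<v$, then on each component $S$ of $\partial Z$ there is a smooth function $0<u\leq r$, with $|\nabla u|\leq1$, such that the inward normal exponential map is a covering $\{(x,t)\mid x\in S,\ 0\leq t\leq u(x)\}\to Z$.
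\end{claim}

By Schoen's estimate \cite{Sc}, the curvature of $\partial Z$ is bounded in terms of $(M,h)$. So disjoint sheets of $\partial Z$ which come within distance $r$ are almost parallel. If an inward normal segment of length $r$ does not meet $\partial Z$ again, then no sheet comes within $r/10$ of its midpoint, and $Z$ contains a ball of radius $r/10$. For small $v$ this is impossible. Hence each such segment meets $\partial Z$ again, almost orthogonally, for the first time at some $u(x)$. The resulting map is a local diffeomorphism of compact manifolds which takes boundary to boundary. This proves the claim.

Fix $j$ so large that $\vol(N^j\setminus N^l)<v$ for all $l>j$. By the maximum principle, each component of $\partial N^l$ is a component of $\partial N^j$ or lies in $\Int N^j$. A component $Z$ of the closure of $N^j\setminus N^l$ is thus a handlebody of $M\setminus\Int N^l$ with some handlebodies of $M\setminus N^j$ removed. By Claim \ref{cla:thin}, $Z$ is covered by $S\times[0,1]$. So it is not a handlebody and has at most two boundary components. Hence it has exactly two, one in $\partial N^j$ and one in $\partial N^l$, and the covering has degree one.

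It follows that $\partial N^l$ is the normal graph of an invariant function $u_l\geq0$ over $\partial N^j$. These functions increase with $l$ and are bounded in $C^1$. By elliptic estimates they converge smoothly, and the limit defines a stable minimal immersion $\iota:\partial N^j\to M$. If $\iota$ is injective, then $N^\infty$ is $G$-isotopic to $N^j$ and belongs to $\mathcal{N}$.

Suppose that two sheets of $\iota$ meet. The regions swept out below them are disjoint, so the sheets touch from opposite sides, and by the maximum principle they coincide. Hence $\iota$ covers some closed embedded minimal surface $\Gamma$ twice, and $M\setminus N^\infty$ lies on both sides of $\Gamma$. Being a nested intersection of compact connected sets, $N^\infty$ is connected. So $N^\infty=\Gamma$, and $N^j$ is $G$-isotopic to a tubular neighborhood of the invariant surface $\Gamma$. If $\Gamma$ is a sphere or a projective plane, then the action is elementary. Otherwise $N^j$ is a core, contrary to \eqref{eq:star}.
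\end{proof}

We need two classical results on least area maps. Both hold in compact 3-manifolds whose boundary has non-negative mean curvature; for this boundary condition see \cite{MY3}, \cite[Section 7]{FHS} and \cite{HS}.
\begin{itemize}
\item[(L1)] The $\pi_1$-module $\pi_2$ has a finite generating set of successively least area spheres. Each of them is embedded or double covers an embedded projective plane. Spheres from any two such sets have disjoint or equal images \cite{MY1}.
\item[(L2)] In an irreducible manifold, a closed two-sided embedded incompressible surface $S$ of positive genus is homotopic to a least area map. This map is an embedding, or it double covers a one-sided surface $T$ and $S$ is isotopic to the boundary of a tubular neighborhood of $T$. If two such surfaces can be made disjoint, then their least area maps have disjoint or equal images \cite{FHS}.
\end{itemize}

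\begin{proposition}\label{pro:barrier}
Let $N\in\mathcal{N}$ be smallest.

(1) There is no punctured core $N'\subset N$ such that $\partial N'\setminus\partial N$ is the orbit of a closed connected surface $S\subset\Int N$ which is minimal or strictly mean convex in $N'$.

(2) $\partial N$ is contracting.
\end{proposition}

\begin{proof}
We begin with two reductions. In (1), $S$ cannot be stable minimal, because $N$ is smallest. If it is unstable minimal, we push its orbit into $N'$ along the first eigenfunction of the Jacobi operator. So we may assume that $S$ is strictly mean convex.

Next, an orbit $E$ of components of $\partial N$ has an invariant collar foliated by surfaces each of which is minimal or has nowhere vanishing mean curvature. If $E$ is strictly stable, take the graphs of small multiples of the first eigenfunction. Otherwise the implicit function theorem gives a foliation by surfaces of constant mean curvature, which is invariant by uniqueness. Cutting off the collar at any leaf gives a punctured core. If (1) is known for surfaces of the genus of these leaves, then the mean curvature vector of each leaf must point towards $E$, so $E$ is contracting. Thus it suffices to prove (1) first for spheres, and then for higher genus using (2) for spheres. Let $X'$ be the core obtained by filling the spheres in $\partial N'$.

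{\it Case 1: $S$ is a sphere.} Apply (L1) to $N'$. The images of the generators are equivariant, so by Lemma \ref{lem:ball} they are embedded spheres. They do not meet $GS$. If one of them lay in $\Int N$, it would be stable, and removing the orbit of the ball given by Lemma \ref{lem:ball} would give a smaller element of $\mathcal{N}$. So by the maximum principle they are all components of $\partial N\cap\partial N'$.

Let $B\subset X'$ be the ball with which $S$ was filled. All the generators bound balls in $X'\setminus\Int GB$, so $S$ is null-homotopic there. A null-homotopic embedded sphere bounds a homotopy ball. Hence $X'\setminus\Int GB$ is a homotopy ball with boundary $S$. Then $M=\mathbb{S}^3$ and $S$ is invariant, which is excluded.

{\it Case 2: $S$ has positive genus.} Now let $B$ be the union of all the balls filled in to obtain $X'$. Its boundary lies in $\partial N$, so it is contracting by Case 1. If $B\neq\emptyset$, apply Proposition \ref{pro:metric} to $M\setminus\Int B$, with $Y=B$ and $A=|S|$. We obtain an invariant metric on $M$ which differs from $h$ only in a small neighborhood of $B$. Every closed connected minimal surface of area at most $|S|$ in this metric is a sphere or avoids this neighborhood.

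By Lemma \ref{lem:CG} we can apply (L2) to $S$ in $X'$ with the new metric. The image $T$ of the least area map is equivariant, lies in $N'$, is minimal for $h$, and does not meet $GS$.

If $T$ is one-sided, then $X'$ is a regular neighborhood of $T$. Since $X'\setminus T\cong S\times[0,1)$ contains no closed one-sided surface, $T$ is invariant. By (E3) a tubular neighborhood of $T$ is a core, contrary to \eqref{eq:star}.

So $T$ is two-sided, and by Waldhausen's theorem $S$ and $T$ bound a product $Q$. Suppose that $X'$ is not a product. Then $T\subset\Int X'$, so $T$ is stable. If $\gamma\in G$ preserves $S$, then $Q$ and $\gamma Q$ are nested, hence equal. If $\gamma S\neq S$, then $Q$ and $\gamma Q$ are disjoint; otherwise $\gamma T$ would lie in $Q$ and be parallel to both $S$ and $\gamma S$. Removing the collar $GQ$ from $N'$ now gives an element of $\mathcal{N}$ properly contained in $N$.

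Finally suppose that $X'$ is a product. By Lemma \ref{lem:product}, $\partial X'=GS$. So $T$ lies in the interior and is stable, and $GT$ consists of one or two surfaces parallel to the ends. If there is one, this contradicts \eqref{eq:star}. If there are two, then the part of $N'$ between them is an element of $\mathcal{N}$ properly contained in $N$.
\end{proof}

\section{Find the minimal surface}\label{sec:find}
We first state the result which we need from min-max theory. Let $G$ act by orientation-preserving isometries on a compact 3-manifold $Q$ whose boundary is empty or strictly mean convex. Let $\Sigma_\tau$, $0\leq\tau\leq1$, be a $G$-isotopy of $G$-surfaces in $\Int Q$. Its {\it width} is
\[w=\inf_\Phi\,\max_\tau|\Phi_\tau(\Sigma_\tau)|,\]
where $\Phi_\tau$ runs over the smooth families of diffeomorphisms of $Q$ which commute with $G$ and satisfy $\Phi_0=\Phi_1=\mathrm{id}$.

\begin{theorem}[\cite{Ke1,Fr}]\label{thm:minmax}
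Suppose that $w>\max\{|\Sigma_0|,|\Sigma_1|\}$.

(1) Some sequence of surfaces $G$-isotopic to $\Sigma_0$ converges as varifolds to a finite sum $\sum m_j\Gamma_j$, where the $m_j$ are positive integers and the $\Gamma_j$ are disjoint connected minimal surfaces, closed or with free boundary. We have $w=\sum m_j|\Gamma_j|$, and $\bigcup\Gamma_j$ is invariant and has $G$-index at most one.

(2) If all $\Gamma_j$ are closed and $\Gamma$ is the orbit of some $\Gamma_j$ with $\chi(\Gamma_j)\leq0$, then $\Gamma^\circ$ is a reduction of $\Sigma_0$ in $Q$.
\end{theorem}

Part (1) is the main theorem of \cite{Fr}, which builds on \cite{Ke1}; it is restated in \cite{FS}. Part (2) comes from Ketover's surgery theorem \cite[Theorem 1.3(c)]{Ke1}, the equivariant form of \cite[Theorem 1.2]{Ke2}. That theorem is formulated for sweepouts of closed manifolds by surfaces transverse to the singular set. It is a local statement near the limit and depends only on the almost minimizing property of the sequence (compare \cite[Remark 1.3]{Ke2}), which the sequence in (1) has. It says that after $G$-surgeries and deletions, the surfaces consist of $m_j$ parallel copies of each two-sided $\Gamma_j$, and $m_j/2$ copies of the boundary of a tubular neighborhood of each one-sided $\Gamma_j$. If we keep only the orbit of one outermost copy, then by (E3) we get $\Gamma^\circ$.

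\begin{proposition}\label{pro:main}
Under the assumptions of Section \ref{sec:core}, $\Sigma$ is $G$-isotopic to a minimal surface of $G$-index at most one.
\end{proposition}

\begin{proof}
Let $N\in\mathcal{N}$ be smallest, and let $X$ be the core obtained by filling the spheres in $E=\partial N$. We may assume that $\Sigma$ splits $X$. By Proposition \ref{pro:barrier}, $E$ is contracting. We will apply Proposition \ref{pro:metric} with $Y=E\times[0,1]$, and identify $\widehat N$ with $N$ by an equivariant diffeomorphism which is the identity on $N_\eps$. If $E=\emptyset$, the metric is left unchanged.

\begin{claim}\label{cla:sweep}
There are constants $A,c>0$, depending only on $N$, $h$ and $\Sigma$, with the following property. For small $\eps$ and any metrics $h^s$ satisfying (1) and (2) of Proposition \ref{pro:metric}, there is a $G$-isotopy $\Sigma_\tau$ in $\widehat N$, of surfaces $G$-isotopic to $\Sigma$ in $X$, whose width $w(s)$ for $h^s$ satisfies
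\[\max\{|\Sigma_0|,|\Sigma_1|\}<c\leq w(s)\leq A\qquad\text{for all } s\in(0,1].\]
\end{claim}

Let $\partial_-W_i\cup K_i$ be the spines of the two compression bodies in $X$. By (E2), the balls removed from $X$ form a regular neighborhood of an invariant finite set. Join each point of this set which is not on a spine to the first spine, by a segment of the product structure between the spines. These whiskers do not change the $G$-isotopy class of a regular neighborhood. We thus obtain a partition $E=E_1\cup E_2$ and disjoint invariant graphs $K_1',K_2'\subset N$, such that the boundaries of regular neighborhoods of $E_1\cup K_1'$ and $E_2\cup K_2'$ are $G$-isotopic to $\Sigma$ in $X$ and bound an equivariant product. After shrinking $\delta$, we may assume that $K_i'$ meets the collar in vertical arcs ending on $E_i$.

Let $F_i$ be the surface $E_i\times\{\delta\}$ with tubes around $K_i'\cap N_\delta$ attached and corners rounded. The middle part of $\Sigma_\tau$ is a fixed $G$-isotopy from $F_1$ to $F_2$ across the product. We prolong it at each end as follows. First we make the tubes of $F_i$ very thin. Then we slide $E_i\times\{t\}$ from $t=\delta$ down to $t=-L$, extending the tubes vertically. The radius of the tubes is chosen after the metric $h^1$, so that their area stays less than $\eps$. The area of the leaves decreases during the slide. So the areas of all $\Sigma_\tau$ are bounded by a constant $A$ which does not depend on $\eps$ or $h^1$, and $\Sigma_0$ and $\Sigma_1$ have area less than $2\eps$. The same bounds hold for $h^s\leq h^1$.

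The side of $\Sigma_\tau$ containing $K_1'$ fills less than half of the volume of $N_\delta$ for $\tau=0$, and more than half for $\tau=1$. Hence every family $\Phi_\tau(\Sigma_\tau)$ has a member which bisects the volume of $N_\delta$. The metric on $N_\delta$ is $h$, so by the relative isoperimetric inequality this member has area at least some fixed $c>0$. Taking $\eps<c/2$ proves the claim.

Now apply Proposition \ref{pro:metric} with this $A$ and a small $\eps$. Theorem \ref{thm:minmax} applies to each metric $h^s$. Each of the resulting surfaces $\Gamma_j$ has area at most $A$, so it is a component of the neck or lies in $\Int N_\eps$. In particular it is closed.

\begin{claim}\label{cla:inside}
For some $s$, some $\Gamma_j$ lies in $\Int N_\eps$.
\end{claim}

Otherwise $w(s)/s$ is, for every $s$, an integral combination of the $h^1$-areas of the components of the neck. The function $w(s)$ is continuous, and a continuous function on an interval with countably many values is constant (a device used in \cite{IMN}). So $w(s)=s\,w(1)$. For small $s$ this contradicts $w(s)\geq c$, and the claim follows.

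Let $\Gamma$ be the orbit of this $\Gamma_j$. It lies in $\Int N$, is minimal for $h$, and has $G$-index at most one. By Lemma \ref{lem:ball}, $\Gamma_j$ is not a projective plane. It is not a sphere either, since removing from $N$ the orbit of the ball given by Lemma \ref{lem:ball} would contradict Proposition \ref{pro:barrier}(1). So $\Gamma^\circ$ is a reduction of $\Sigma$ in $X$, and Corollary \ref{cor:three} applies. Its second case is excluded by \eqref{eq:star}. In its third case the punctured core $N\cap X'$ contradicts Proposition \ref{pro:barrier}(1). Hence $\Gamma$ is $G$-isotopic to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:anymetric}]
If \eqref{eq:star} holds, then Proposition \ref{pro:main} gives case (1) of Theorem \ref{thm:main}. If it fails, then Lemma \ref{lem:product} gives case (2). In Theorem \ref{thm:anymetric}, Lemma \ref{lem:four} shows that $\Sigma$ is $G$-strongly irreducible and that \eqref{eq:star} holds.
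\end{proof}

It remains to treat the elementary actions in the round metric.

\begin{proposition}\label{pro:elementary}
Let $G\subset SO(4)$ be elementary, and let $\Sigma\subset\mathbb{S}^3$ be a $G$-Heegaard surface of genus $g>1$ with $|G|>4(g-1)$. Then $\Sigma$ is $G$-isotopic to a minimal surface.
\end{proposition}

\begin{proof}
By (E2), $G$ has an orbit with at most two points, so it preserves a line in $\mathbb{R}^4$. We regard $\mathbb{S}^3$ as the suspension of an equator $\mathbb{S}^2$, with $G$ preserving the pair of poles $\pm p$. Let $G_0\subset SO(3)$ be the stabilizer of $p$.

{\it Case 1: all point stabilizers are cyclic.} By Lemma \ref{lem:four}, $\Sigma/G$ is a two-bridge sphere for the singular link of $\mathbb{S}^3/G$. The underlying space is simply connected, so $G$ is generated by elements with fixed points. Such an element outside $G_0\cong\mathbb{Z}_n$ acts on the equator as a reflection. It normalizes $G_0$, and since stabilizers are cyclic its mirror is orthogonal to the axis of $G_0$. Thus $G$ is $\mathbb{Z}_n$ or $\mathbb{Z}_n\times\mathbb{Z}_2$, acting diagonally on $\mathbb{C}^2$, where $n\geq3$ because $g>1$. The singular link is the unknot or the Hopf link.

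Lawson's surface $\xi_{n-1,1}$ \cite{La1} is a $G$-Heegaard surface whose quotient is also a two-bridge sphere. By the classification of two-bridge presentations, a diffeomorphism of $\mathbb{S}^3/G$ takes it to $\Sigma/G$. Such a diffeomorphism is determined up to isotopy by its effect on the orientations of the underlying sphere and of the link, and so it is isotopic to an isometry. Hence $\Sigma$ is $G$-isotopic to a congruent copy of $\xi_{n-1,1}$.

{\it Case 2: some point $v$ has a non-cyclic stabilizer.} If $G_0$ is cyclic, then $v$ lies on the equator and on the axis of $G_0$. It is then fixed by $G$, and we take it as the pole. So we may assume that $G_0$ is not cyclic and that $p\in H_1$.

By Lemma \ref{lem:four}, $H_1/G$ is a regular neighborhood of a singular edge starting at the image of $p$. The lift of this edge runs from $p$ along a half great circle through a point $z\in\mathbb{S}^2$, and ends at $z$ or at $-p$. If it ends at $z$, then the stabilizer of $z$ exchanges the poles. In both cases $H_1$ is a regular neighborhood of the suspension of the finite set $Gz$.

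This suspension is invariant under a finite group $G^*\subset SO(4)$ which contains $G$ and has no fixed point. If $G\neq G_0$, take $G^*=G$. If $G=G_0$, then $G$ is the rotation subgroup of a triangle reflection group $\Delta\subset O(3)$, the point $z$ is a vertex of the tessellation, and we take $G^*=\{(\gamma,\det\gamma)\mid\gamma\in\Delta\}$. After a $G$-isotopy, $\Sigma$ is a $G^*$-Heegaard surface. We construct a $G^*$-isotopy of such surfaces with width
\begin{equation}\label{eq:width}
4\pi<w<8\pi .
\end{equation}

The upper bound is an explicit case of the catenoid estimate \cite{KMN}. Let $\Omega$ be the complement in $\mathbb{S}^2$ of small equal disks around the points of $Gz$. Using a logarithmic cutoff, choose an invariant function $\psi:\Omega\to[0,1]$ which vanishes exactly on $\partial\Omega$, equals $1$ outside a set of small area, and has small Dirichlet integral. Let $\theta$ denote the latitude. For $0<a<\pi/2$, the boundary of the region $\{x\in\Omega,\ |\theta|\leq a\psi(x)\}$ is $G^*$-isotopic to $\Sigma$ after smoothing. With $u=a\psi$, its area is
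\[2\int_\Omega\cos u\sqrt{\cos^2u+|\nabla u|^2}\leq\int_\Omega(2\cos^2u+|\nabla u|^2)
\leq2|\Omega|+a^2\int_\Omega\Big(|\nabla\psi|^2-\frac{8}{\pi^2}\psi^2\Big),\]
which is at most $2|\Omega|<8\pi$. For $a$ near $\pi/2$ the area is small and the region fills almost all of $\mathbb{S}^3$. For very small $a$ we continue the family by shrinking $\Omega$ equivariantly to a thin neighborhood of a graph. The area stays below $8\pi$, and at the end both area and volume are small. Thus $w<8\pi$.

Every competing family has a member which bounds an invariant region of half the volume. If $w\leq4\pi$, a subsequence of these regions converges to an invariant set of half the volume and perimeter at most $4\pi$. By the isoperimetric inequality this set is a hemisphere, whose center would be fixed by $G^*$. This proves \eqref{eq:width}.

Now apply Theorem \ref{thm:minmax} with the group $G^*$. Any two minimal surfaces in $\mathbb{S}^3$ meet, so $w=m|\Gamma|$ with $\Gamma$ connected. Minimal spheres in $\mathbb{S}^3$ are great spheres, so by \eqref{eq:width} $\Gamma$ has positive genus. By Lemma \ref{lem:four} and Corollary \ref{cor:three}, $\Gamma$ is $G^*$-isotopic to $\Sigma$.
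\end{proof}

\begin{remark}
The surfaces in Case 2 are doublings of the equator. Minimal doublings with such symmetries were constructed by other methods in \cite{La1,KPS,KKMS}. The argument above treats them together and identifies the equivariant isotopy class.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
An invariant geometric structure exists by \cite{MS,BLP,DL}. The manifold $\#_g(\mathbb{S}^2\times\mathbb{S}^1)$ is not geometric for $g>1$, so Theorem \ref{thm:anymetric} settles the non-elementary actions. For an elementary action the structure is spherical. If $M=\mathbb{S}^3$, apply Proposition \ref{pro:elementary}. If $M=\mathbb{RP}^3$, lift the group and the surface to $\mathbb{S}^3$. This doubles both $|G|$ and $g-1$, and the lifted action is elementary. The isotopy given by Proposition \ref{pro:elementary} descends to $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
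A minimal surface $\Gamma\subset\mathbb{S}^3$ of genus $g>1$ is a Heegaard surface \cite{La2}, so the finite group $\mathrm{Isom}^+(\Gamma)$ has order at most $OE^u_g$. Conversely $OE^u_g\geq4(g+1)$ by \cite{WWZZ}, so Theorem \ref{thm:geometric} applies to every action of order $OE^u_g$. It conjugates $G$ into some $\mathrm{Isom}^+(\Gamma)$, and the two groups coincide by maximality.
\end{proof}

\section{An example}\label{sec:example}
We show that the strict inequality in Theorems \ref{thm:geometric} and \ref{thm:anymetric} is needed. Consider the flat torus $\mathbb{T}^3_\ell=\mathbb{R}^3/(\mathbb{Z}^2\times\ell\mathbb{Z})$. Let $G$ be the dihedral group of order $8$ generated by the quarter turn about the $z$-axis and the half turn about the $x$-axis. The boundary $\Sigma$ of a regular neighborhood of the three coordinate circles is a $G$-Heegaard surface of genus $3$, so $|G|=4(g-1)$.

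\begin{proposition}\label{pro:example}
For large $\ell$, the surface $\Sigma$ is not $G$-isotopic to a minimal surface in $\mathbb{T}^3_\ell$.
\end{proposition}

\begin{proof}
Suppose that such minimal surfaces $S_\ell$ exist for arbitrarily large $\ell$. The vertical coordinate circle is a component of the fixed set of the quarter turn, so every $G$-isotopy preserves it. Hence $S_\ell$ is disjoint from it. On the other hand $S_\ell$ meets every horizontal torus, since a handlebody contains no incompressible torus.

By the Gauss--Bonnet formula, $S_\ell$ has total absolute curvature $8\pi$. Cut $\mathbb{T}^3_\ell$ into five horizontal slabs of height $\ell/5$. In one of them the Gauss image of $S_\ell$ has area less than $2\pi$. By the theorem of Barbosa and do Carmo \cite{BC}, the preimage in $\mathbb{R}^3$ of this part of $S_\ell$ is stable. Choose a point of it on the middle plane of the slab. After a translation in $\mathbb{Z}^2\times\mathbb{R}$, this point lies in $[0,1]^2\times\{0\}$. The translated surface is still invariant under the quarter turn and disjoint from the $z$-axis.

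By \cite{Sc}, the second fundamental form is bounded by $C/\ell$ on the intrinsic ball of radius $\ell/20$ about the chosen point. So a subsequence of these balls converges smoothly to a plane. This plane cannot be transverse to the $z$-axis, so it is vertical. But then it meets its image under the quarter turn transversely, and $S_\ell$ is not embedded for large $\ell$.
\end{proof}

For $\ell=1$ the same surface is $G$-isotopic to the Schwarz P surface. So at $|G|=4(g-1)$ the existence of a minimal representative begins to depend on the metric.

\end{document}
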